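\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\hU}{\hat U}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title[Existence and Classification of Quenching Profiles]{Existence and Classification of Nonradial Quenching Profiles for a MEMS Model}
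\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the final profiles of quenching solutions of
\[
u_t=\Delta u-u^{-p}\quad\text{in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=1,
\]
for any $p>0$ and any smooth bounded domain $\Omega\subset\R^N$. If $G\ge0$ is real-analytic, with an isolated zero at which its Hessian vanishes, then some solution satisfies $u(x,T)^{p+1}\sim G(x)$. These profiles belong to a larger family, in which some directions are logarithmic and the others are governed by a smooth function on a submanifold. We construct every member of finite vanishing order, at finitely many prescribed points. Conversely, at every type I quenching point with $u(x,T)^{p+1}=o(|x|^2)$, the solution is equivalent to a member of the family, up to an error vanishing to infinite order.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The MEMS Model}
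In an electrostatic micro-electro-mechanical system (MEMS), a voltage pulls a clamped membrane towards a rigid plate. When inertia and bending are neglected, the gap $u$ between them obeys
\begin{equation}\label{mems}
u_t=\Delta u-u^{-p}\ \text{ in }\Omega\times(0,T),\qquad u=1\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0>0 .
\end{equation}
Here $\Omega\subset\R^N$ is smooth and bounded and $p>0$. The device corresponds to $N=p=2$. We put
\[
\beta=\frac1{p+1},\qquad \kappa=(p+1)^\beta,\qquad \tau=T-t .
\]
A point $a\in\Omega$ is a \emph{quenching point} if $u\to0$ along a sequence tending to $(a,T)$. It is of \emph{type I} if $u\ge c\tau^\beta$ near $(a,T)$ for some $c>0$. In that case $u$ extends continuously to $t=T$ near $a$, and $u^*=u(\cdot,T)$ is the \emph{final profile}.

The radial profile $(u^*)^{p+1}\sim C|x|^2/|\log|x||$ was obtained by Filippas and Guo \cite{FG} and by Merle and Zaag \cite{MZ1}, and by Duong and Zaag \cite{DZ} for a nonlocal model. The first nonradial example is due to Liao and Nguyen \cite{LN}. For $N=p=2$ and the unit disc, they construct a type I solution that quenches only at the origin, with
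\begin{equation}\label{cross}
u^*(x)^3\sim x_1^2x_2^2+\theta(x_1^6+x_2^6),\qquad 0<\theta<\theta^* .
\end{equation}
Their profile is modelled on a blow-up profile of Merle and Zaag \cite{MZ4} for the semilinear heat equation. We ask which functions can stand on the right of \eqref{cross}.

\subsection{Main Theorem}
In the setting of \cite{LN} the answer reads as follows.

\begin{theorem}[Short form of the main theorem]\label{thm:plane}
Let $N=p=2$ and $0\in\Omega$. Let $G$ be any function with $|x|^L\lesssim G(x)=o(|x|^2)$ near $0$, for some $L$. There is a solution of \eqref{mems} with a type I quenching point at $0$ and $(u^*)^3\sim G$ if and only if, after a rotation, $G$ is equivalent at $0$ to one of the following:
\begin{itemize}
\item[(i)] $\dfrac9{16}\,\dfrac{|x|^2}{|\log|x||}$;
\item[(ii)] $b\,x_2^{2k}+\dfrac98\,\dfrac{\xi^2}{|\log(x_2^{2k}+\xi^2)|}$, where $b>0$, $k\ge2$ is an integer, $\xi=x_1-g(x_2)$, and $g$ is a polynomial with $g(0)=g'(0)=0$;
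\item[(iii)] a polynomial that is positive in a punctured neighborhood of $0$ and is $O(|x|^4)$.
\end{itemize}
The solution can be chosen to quench only at $0$, with smooth data $0<u_0\le1$.
\end{theorem}

For the general statement, a \emph{datum} consists of an integer $0\le\ell\le N$, orthonormal coordinates $x=(x',z)\in\R^\ell\times\R^{N-\ell}$, and smooth germs $g(z)\in\R^\ell$ and $F(z)\in\R$ with
\[
g=O(|z|^2),\qquad 0\le F=O(|z|^4).
\]
It has \emph{finite type} if $F\gtrsim|z|^L$ for some $L$; this is automatic if $\ell=N$. Its \emph{profile} is
\begin{equation}\label{profile}
\PP(x,\tau)=\Psi\big(x'-g(z),\,\tau+F(z)\big),\qquad
\Psi(\xi,\sigma)=\kappa\Big(\sigma+\frac{p+1}{4p}\,\frac{|\xi|^2}{|\log(\sigma+|\xi|^2)|}\Big)^{\beta}.
\end{equation}
For $\ell=0$ this is $\kappa(\tau+F(x))^\beta$. We write $r=(|x|^2+\tau)^{1/2}$.

\begin{theorem}[Existence of solutions with prescribed profiles]\label{thm:exist}
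Let $a_1,\dots,a_J\in\Omega$ be distinct, and let $\PP_1,\dots,\PP_J$ be profiles of finite type. Let $h$ be smooth on $\overline\Omega\setminus\{a_1,\dots,a_J\}$, with $0<h\le1$, $h|_{\partial\Omega}=1$ and $h(a_j+x)\sim\PP_j(x,0)$. Let $\epsilon>0$. For every sufficiently small $T$ there are smooth data $0<u_0\le1$ with the following properties.

(i) (Profile) The solution quenches at time $T$ exactly at $a_1,\dots,a_J$, and
\[
u(a_j+x,T-\tau)\sim\PP_j(x,\tau)\qquad\text{as }r\to0,\ \tau\ge0 .
\]

(ii) (Final state) $|u^*-h|\le\epsilon h$ in $\Omega\setminus\{a_1,\dots,a_J\}$.

(iii) (Stability in finite codimension) There is a finite-dimensional space $\mathcal X\subset C_c^\infty(\Omega)$ such that, for every small $\eta\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$, (i) also holds for the data $u_0+\eta+\eta'$, with some $\eta'\in\mathcal X$ of size $O(\|\eta\|_{C^2})$.
\end{theorem}

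Such an $h$ always exists: join the functions $\PP_j(\cdot-a_j,0)$ to the constant $1$ by cutoffs. For the converse we use the self-similar variables
\[
u=\tau^\beta w(y,s),\qquad y=x/\sqrt\tau,\qquad s=-\log\tau .
\]
A type I quenching point at the origin is of \emph{ODE type} if $w\to\kappa$ locally uniformly as $s\to\infty$.

\begin{theorem}[Classification]\label{thm:class}
Let $u$ be a bounded positive solution of $u_t=\Delta u-u^{-p}$ near $(0,T)$, for $t<T$, with a type I quenching point at $0$. The following are equivalent.
\begin{itemize}
\item[(a)] $u^*(x)=o(|x|^{2\beta})$.
\item[(b)] The point is of ODE type.
\item[(c)] There is a datum whose profile satisfies, for every $L$,
\begin{equation}\label{class}
u(x,T-\tau)=(1+o(1))\,\PP(x,\tau)+O(r^L)\qquad\text{as }r\to0,\ \tau\ge0.
\end{equation}
\end{itemize}
The datum has finite type if and only if $u^*\gtrsim|x|^L$ for some $L$, and then $u(x,T-\tau)\sim\PP(x,\tau)$.
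\end{theorem}

\begin{remark}
By {\L}ojasiewicz's inequality, a real-analytic $G\ge0$ with an isolated zero at $0$ satisfies $G\gtrsim|x|^L$ for some $L$. So $G^\beta$ is the final profile at some point of ODE type if and only if $D^2G(0)=0$. In particular \eqref{cross} occurs for every $\theta>0$. So do $x_1^2x_2^2+x_1^8+x_2^{100}$ and the cusp-shaped $(x_2^2-x_1^3)^2+x_1^{100}$. The proof also gives an expansion of $u$ with error $O(r^M)$, for any prescribed $M$, in a full neighborhood of the singularity.
\end{remark}

\begin{remark}
Theorem \ref{thm:class} assumes no symmetry, and the point need not be isolated. By \eqref{class}, nearby quenching points satisfy $|x'-g(z)|+F(z)=O(|x|^L)$ for every $L$. By Lemma \ref{lem:monotone}, \eqref{class} holds at every interior quenching point of a membrane released from $u_0\equiv1$, in any domain.
\end{remark}

\begin{remark}[Comparison with the semilinear heat equation]
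For $u_t=\Delta u+u^p$, the first term of the expansion at a blow-up point was classified in \cite{FK,FL,HV,V1,V2}. That term determines the final profile only when the associated homogeneous polynomial is definite. Merle and Zaag \cite{MZ4} indicate that their construction extends to definite forms, and to certain products of degree $k$ plus a large multiple of $\sum x_i^{k+2}$. For $\ell=0$ they expand $w$ to all orders for bounded $y$ in \cite{MZ3}. When the blow-up set is assumed to contain a continuum of dimension $N-\ell$, Zaag \cite{Z} and Ghoul, Nguyen and Zaag \cite{GNZ} pass beyond the logarithmic scales by using a non-explicit $\ell$-dimensional profile. We borrow that idea. The new points here are an expansion that stays valid along the degenerate directions up to time $T$, and the resulting description of the whole final profile.
\end{remark}

\begin{remark}[What remains open]
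We do not know whether an isolated point of ODE type always has finite type. If it does, the lower bound on $G$ in Theorem \ref{thm:plane} can be replaced by positivity. Theorem \ref{thm:class} describes points of infinite type only up to $O(r^L)$, and Theorem \ref{thm:exist} does not treat data of infinite type. Type II quenching and nonconstant self-similar limits are not considered.
\end{remark}

\subsection{Strategy of analysis}\ \\
\textit{-- A moving time variable:} Let $\ell=0$ and $\sigma=\tau+F(x)$. Formal iteration gives
\[
\beta u^{p+1}=\sigma-\sigma\Delta F+p\beta|\nabla F|^2\log\sigma+\cdots,
\]
as in the expansions at blow-up surfaces of Kichenassamy and Littman \cite{KL}. Later terms lose powers of $\sigma$, but each lost power comes with two factors $\nabla F$. Since $F\ge0$, Glaeser's inequality \cite{Gl} gives $|\nabla F|^2\lesssim|x|\sigma$. The series is therefore asymptotic in a full neighborhood, however degenerate the finite type function $F$ is.

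\noindent\textit{-- Linearization:} The error of the truncated series has arbitrarily high order, so the linear theory may lose any fixed power of $r$. One barrier and one compactness argument then suffice.

\noindent\textit{-- Identification of the datum:} For a given solution, we find the Taylor series of $F$ and $g$ degree by degree, from the time and space translation modes. The type I bound then forces $F\ge0$.

Section \ref{sec:2} builds the approximate solutions, and Section \ref{sec:3} proves Theorem \ref{thm:exist}. Section \ref{sec:4} contains the spectral analysis and the proofs of two lemmas stated in Section \ref{sec:2}. Theorems \ref{thm:class} and \ref{thm:plane} are proved in Section \ref{sec:5}.

\medskip
\noindent\textbf{Notations:} From now on the time argument of every function is $\tau$, and $\partial_t=-\partial_\tau$. Initial data are thus taken at $\tau=T$. We write $f\sim g$ if $f/g\to1$, and
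\[
E(U)=\partial_tU-\Delta U+U^{-p}.
\]
The cutoff $\chi$ is smooth, $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. The norm $\|\cdot\|$ is that of $L^2_\rho$, with $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$. The operator $\LL=\Delta-\frac12y\cdot\nabla$ has eigenvalues $-k/2$, $k\ge0$, and $P_k$ is the projection on the Hermite polynomials of degree $k$. We put $P_k=0$ for $k<0$, and
\[
\gamma_k=2\beta-2+k\qquad(k\in\mathbb Z).
\]
Finally, $\phi=\OO(\lambda(s))$ means $|\phi|\le C\lambda(s)\jy^C$ for some $C$, and $\phi$ is \emph{negligible} if it is $\OO(e^{-Ms})$ for every $M$.

\section{Derivation of the Quenching Profiles}\label{sec:2}
\subsection{Orders and symbols}
Let $I_\delta=\{0<\tau<\delta,\ |x|\le\tau^{1/2-\delta}\}$, and define
\[
\ord\phi=\sup\{\gamma:\ |\phi|\le\tau^{\gamma/2}\text{ on }I_\delta\text{ for some }\delta>0\}.
\]
We write $\phi\in\I^\gamma$ if $\ord\partial_x^\alpha\partial_\tau^j\phi\ge\gamma-|\alpha|-2j$ for all $\alpha,j$. The same notions are used for functions of $(\xi,\sigma)\in\R^\ell\times(0,\infty)$, where $\ell=0$ is allowed. Put $\nu=(|\xi|^2+\sigma)^{1/2}$. The class $S^\gamma$ of \emph{symbols} consists of the germs at $\nu=0$ of smooth functions with
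\[
\partial_\xi^\alpha\partial_\sigma^jb=O(\nu^{\gamma-|\alpha|-2j-\epsilon})\qquad\text{for all }\alpha,\ j\text{ and }\epsilon>0 .
\]
Exponents add under multiplication, and $S^\gamma\subset\I^\gamma$.

\begin{lemma}\label{lem:order}
Suppose $\ord\phi\ge\gamma$. If $\phi\in\I^{\gamma'}$ for some $\gamma'$, then $\phi\in\I^\gamma$. If $\phi\in S^{\gamma'}$ for some $\gamma'$, then $\phi\in S^\gamma$.
\end{lemma}

\begin{proof}
For the first claim, rescale cylinders of radius comparable to $\sqrt\tau$ and use $\|\phi\|_{C^j}\lesssim\|\phi\|_{C^0}^{1-j/n}\|\phi\|_{C^n}^{j/n}$ with $n$ large.

For the second, fix $\epsilon>0$. For small $\delta$ we have $|\phi|\lesssim\nu^{\gamma-\epsilon}$ when $\sigma\ge\sigma_1:=|\xi|^{2+\delta}$. If $\sigma<\sigma_1$, Lagrange interpolation at $n$ equally spaced points of $[\sigma_1,2\sigma_1]$ gives $|\phi|\lesssim\nu^{\gamma-\epsilon}+\nu^{\gamma'+n\delta-\epsilon}$. Take $n$ large. Derivatives are then bounded by interpolation on the sets $\{R<\nu<2R\}$.
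\end{proof}

\begin{definition}
A \emph{core} in dimension $\ell$ is a symbol $\hU\in S^{2\beta}$ such that
\[
\hU\sim\Psi\ \text{ as }\nu\to0,\qquad \hat E:=-\partial_\sigma\hU-\Delta_\xi\hU+\hU^{-p}\in S^{2\beta-1}.
\]
Its linearized operator is $\HH=-\partial_\sigma-\Delta_\xi-\hat W$, where $\hat W=p\hU^{-p-1}$.
\end{definition}

A core satisfies $\hU^c\in S^{2\beta c}$ for all real $c$. The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:core}
Cores exist in every dimension $\ell\ge0$.
\end{lemma}

\begin{lemma}\label{lem:onto}
For every core and every $n\in\mathbb Z$, the map $\HH:S^{2\beta+n}\to S^{2\beta+n-2}$ is onto.
\end{lemma}

\subsection{Approximate solutions of arbitrary order}
Fix a core and polynomials $g=O(|z|^2)$ and $F=O(|z|^3)$. No sign condition is imposed on $F$. We use the coordinates
\[
\xi=x'-g(z),\qquad\sigma=\tau+F(z),\qquad z .
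\]
The original derivative $\partial_{z_i}$ becomes $D_i=\partial_{z_i}+\partial_iF\,\partial_\sigma-\partial_ig\cdot\nabla_\xi$. On $I_\delta$, with $\delta$ small, we have $\sigma\sim\tau$ and $\xi-x'=o(\sqrt\tau)$. The coefficients of a polynomial in $z$ are controlled by its values on $|z|\le\sqrt\sigma$. So Lemma \ref{lem:order} gives, for a finite sum with symbol coefficients,
\begin{equation}\label{coeff}
\ord\sum_\alpha z^\alpha b_\alpha(\xi,\sigma)\ge\gamma\iff b_\alpha\in S^{\gamma-|\alpha|}\text{ for all }\alpha .
\end{equation}

Let $\A_k^\gamma$ be the span of the \emph{generators}
\begin{equation}\label{gen}
z^\alpha(\nabla F)^\mu\,b(\xi,\sigma),\qquad b\in S^{\gamma-|\mu|+j},\quad j\in\{0,1,2,\dots\},\quad|\mu|+2|\alpha|+3j\ge k .
\end{equation}
Such a generator has order at least $\gamma+|\mu|+|\alpha|+j$. We have
\begin{equation}\label{rules}
\A_k^\gamma\,\A_{k'}^{\gamma'}\subset\A_{k+k'}^{\gamma+\gamma'},\qquad D_i\,\A_k^\gamma\subset\A_{k+1}^{\gamma-1}.
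\end{equation}
To check the second rule, note that differentiating $z^\alpha$ lowers $|\alpha|$ by one and raises $j$ by one. Differentiating $\nabla F$ lowers $|\mu|$ by one and raises $|\alpha|$, because $D^2F(0)=0$. The term $\partial_iF\,\partial_\sigma$ raises $|\mu|$, and the term $\partial_ig\cdot\nabla_\xi$ raises $|\alpha|$.

An \emph{ansatz} is a function $U=\hU(\xi,\sigma)+v$ with $v\in\A_2^{2\beta}$. It satisfies $U-\hU(x',\tau)\in\I^{2\beta+1}$ and $E(U)\in\I^{2\beta-1}$.

\begin{proposition}\label{prop:approx}
Let $m\ge1$ be an integer, let $M>0$, and let $U$ be an ansatz with $\ord E(U)\ge2\beta+m-2$. There is an ansatz $\tilde U$, with the same $\hU,g,F$ and with $\tilde U-U\in\I^{2\beta+m}$, such that the following holds. On any set where
\begin{equation}\label{good}
\sigma>0,\qquad|\nabla F|^2\lesssim r\nu^2,\qquad\nu\gtrsim r^L\ \text{ for some }L,
\end{equation}
we have, as $r\to0$,
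\begin{equation}\label{error}
\tilde U\sim\Psi(\xi,\sigma),\qquad|E(\tilde U)|\lesssim\nu^{-2}r^M .
\end{equation}
In particular $\ord E(\tilde U)\ge M-2$.
\end{proposition}

\begin{proof}
Fix an integer $k\ge\max(2,m,3M)$. Truncating the nonlinearity, define
\[
E_k(\hU+v)=\hat E+\HH v-\sum_iD_i^2(\hU+v)+\hU^{-p}\sum_{2\le n<k}\binom{-p}{n}\Big(\frac v{\hU}\Big)^n .
\]
By \eqref{rules}, $E_k(U)\in\A_2^{2\beta-2}$. Also $E-E_k=O(\hU^{-p}|v/\hU|^k)$ where $|v|\le\hU/2$, so $\ord E_k(U)\ge2\beta+m-2$.

By Lemma \ref{lem:onto}, $\HH$ has a linear right inverse $\mathcal R$ that maps $S^{2\beta+n-2}$ into $S^{2\beta+n}$ for all integers $n\le k$. Indeed, define it on an algebraic basis for $n=k$, and extend the basis successively for $n=k-1,k-2,\dots$. Let $\mathcal R$ act on polynomials in $z$ coefficient by coefficient.

Suppose $E_k(U)\in\A_i^{2\beta-2}$ with $2\le i<k$, and put $v_1=-\mathcal RE_k(U)$. We may take $j\le k$ in all generators, so $v_1\in\A_i^{2\beta}$. By \eqref{coeff}, $v_1\in\I^{2\beta+m}$. Now $E_k(U+v_1)$ consists of $-\sum_nD_n^2v_1$ and of nonlinear terms that contain $v_1$ and at least one more factor $v$ or $v_1$. It lies in $\A_{i+2}^{2\beta-2}$, and its order is still at least $2\beta+m-2$. After finitely many steps we reach $\tilde U$ with $E_k(\tilde U)\in\A_k^{2\beta-2}$.

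Under \eqref{good}, since $\nu\lesssim r$, an element of $\A_i^\gamma$ is $O(\nu^{\gamma-\epsilon}r^{i/3})$. Hence $\tilde U=\hU(1+O(r^{1/2}))$, and \eqref{error} follows. Finally, \eqref{good} holds on $I_\delta$ for small $\delta$.
\end{proof}

We verify \eqref{good} by the following form of Glaeser's inequality. Let $F=O(|z|^3)$ be smooth, $|z_0|\le R\ll1$ and $0<\theta\le1$. For any constant $\lambda$,
\begin{equation}\label{glaeser}
F+\lambda\ge0\text{ on }B_{\theta R}(z_0)\quad\Longrightarrow\quad|\nabla F|^2\le C(F,\theta)\,R\,(F+\lambda)\text{ on }B_{\theta R/2}(z_0).
\end{equation}
Indeed, $|\nabla F|\lesssim R^2$ and $|D^2F|\lesssim R$ on the larger ball. For large $C$ the point $z-\nabla F(z)/(CR)$ lies in that ball, and there $F\le F(z)-|\nabla F(z)|^2/(2CR)$.

We will also use the following immediate consequence of \eqref{profile}:
\begin{equation}\label{robust}
\Psi\big(\xi+o(\sqrt\sigma),\,\sigma+o(\sigma)\big)\sim\Psi(\xi,\sigma).
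\end{equation}

\section{Linearization and Existence of Solutions}\label{sec:3}
Let $d$ be smooth and positive on $\overline\Omega\setminus\{a_1,\dots,a_J\}$ and equal to $|x-a_j|$ near $a_j$. In this section $r^2=d^2+\tau$. Let $L\ge2$, and let $W$ be continuous on $\overline\Omega\times(0,T_0]$, with
\begin{equation}\label{W}
|W|\le\frac{C_0}{\tau+d^L},\qquad\tau W(a_j+\sqrt\tau y,\tau)\to p\beta\ \text{ locally uniformly as }\tau\to0 .
\end{equation}
Fix $\gamma\notin2\beta+\mathbb Z$ and put
\[
\Lambda=\partial_t-\Delta-W,\qquad n_0=C_0+2,\qquad\omega=\tau+Td^L,\qquad\psi=r^{\gamma+2n_0}\omega^{-n_0}.
\]
In self-similar variables, $\tilde\phi=\tau^{-\gamma/2}\phi$ satisfies
\begin{equation}\label{ssv}
\partial_s\tilde\phi=\big(\LL+\tfrac\gamma2+\tau W\big)\tilde\phi+\tau^{1-\gamma/2}\Lambda\phi,\qquad\text{and}\qquad\tfrac{\gamma_k}2+p\beta=\tfrac k2 .
\end{equation}

\begin{proposition}\label{prop:linear}
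For small $T$ there is a finite-dimensional space $\mathcal X$ of smooth functions supported in $\{d\le2\sqrt T\}$ with the following property. If $f$ is continuous and $\omega f/\psi$ is bounded on $\Omega\times(0,T]$, then
\[
\Lambda\phi=f,\qquad\phi|_{\partial\Omega}=0,\qquad\phi(\cdot,T)\in\mathcal X
\]
has a unique strong solution with $\phi/\psi$ bounded. It satisfies
\begin{equation}\label{apriori}
\|\phi/\psi\|_\infty\le C\|\omega f/\psi\|_\infty ,
\end{equation}
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
We have $|W|\le C_0/\omega$, $|\Delta\psi|\le C\psi/d^2$ and $\partial_t\psi\ge n_0\psi/\omega-C\psi/d^2$. If $K\ge2$ is large and $T$ is small, then $\omega/d^2$ is small for $d\ge K\sqrt\tau$. Hence
\begin{equation}\label{barrier}
\Lambda\psi\ge\psi/\omega\qquad\text{for }d\ge K\sqrt\tau .
\end{equation}

Let $\mathcal Y$ be the space of polynomials whose degree $k$ satisfies $\gamma_k<\gamma$; it may be $\{0\}$. Let $\mathcal X$ be spanned by the functions $(\chi H)((x-a_j)/\sqrt T)$ with $H\in\mathcal Y$. For $0\le\tau_1<T$, consider the problem on $\tau_1<\tau\le T$. If $\tau_1>0$, add the conditions
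\begin{equation}\label{terminal}
\int\phi(a_j+\sqrt{\tau_1}y,\tau_1)H(y)\rho(y)\,dy=0\qquad(H\in\mathcal Y,\ 1\le j\le J),
\end{equation}
where $\phi$ is extended by zero. We claim that \eqref{apriori} holds for all solutions with $\phi/\psi$ bounded, uniformly in $\tau_1$ and in small $T$.

If not, there is a sequence of solutions with $T\to0$, $\|\phi/\psi\|_\infty=1$ and $\|\omega f/\psi\|_\infty\to0$. By \eqref{barrier} and the maximum principle, $|\phi|\ge\psi/2$ at some point $(x_*,\tau_*)$ with $|x_*-a_j|\le K\sqrt{\tau_*}$. We may assume that $j$ is fixed. Use self-similar variables at $a_j$, with $s=\log(\tau_*/\tau)$. The functions $\tilde\phi$ are bounded by $C\jy^C$. Locally in $y$, their initial values lie in a bounded subset of $\chi\mathcal Y$. By parabolic estimates they are locally equicontinuous, up to the ends of their time intervals.

A subsequence therefore converges to a solution of $\partial_s\tilde\phi=(\LL+\frac\gamma2+p\beta)\tilde\phi$, on an interval with ends $s^-\le0\le s^+$. The limit is bounded by $C\jy^C$ and is nonzero at $s=0$. Its $k$-th mode is proportional to $e^{(\gamma-\gamma_k)s/2}$. The modes with $\gamma_k<\gamma$ vanish, by \eqref{terminal} if $s^+<\infty$ and by boundedness otherwise. If $s^-=-\infty$, the other modes vanish by boundedness. If $s^->-\infty$, then $\tilde\phi(s^-)=\chi H$ with $H\in\mathcal Y$. This is orthogonal to $H$, so $H=0$. In both cases $\tilde\phi=0$, a contradiction.

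The claim with $\tau_1=0$ gives uniqueness. For $\tau_1>0$, \eqref{terminal} is a square linear system for $\phi(\cdot,T)\in\mathcal X$. It is injective by the claim, hence solvable. Letting $\tau_1\to0$ gives existence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose $L\ge4$ such that $F\gtrsim|z|^L$ for each datum. Then $\PP_j^{p+1}\gtrsim\tau+|x|^L$. By \eqref{robust}, we may replace each $F$ and $g$ by its Taylor polynomial of a high degree. By \eqref{glaeser}, condition \eqref{good} then holds for all small $r$. Apply Lemma \ref{lem:core} and Proposition \ref{prop:approx}, with $m=1$ and $U=\hU$. For any $M$ we obtain $U_j$ near $(a_j,0)$ with
\[
U_j(a_j+x,\tau)\sim\PP_j(x,\tau),\qquad E(U_j)=O(r^M).
\]
Away from $a_j$, the function $U_j$ is smooth up to $\tau=0$.

Put $U=\sum\chi_jU_j+(1-\sum\chi_j)h$, where $\chi_j$ is a cutoff at $a_j$. Choose first the supports and then $T_0$ so small that, for $\tau\le T_0$, we have $U_j\le1/2$ on the supports and
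\[
c_0(\tau+d^L)\le U^{p+1}\le1,\qquad|U(\cdot,0)-h|\le\epsilon h/2,\qquad|E(U)|\le C_1r^M .
\]
The constant $c_0$ depends only on $h$, $d$ and the profiles, and not on $M$. So $W=pU^{-p-1}$ satisfies \eqref{W} with $C_0=p/c_0$. This fixes $n_0$. We now choose $M\ge Ln_0+L+1$ such that $\gamma=M-2n_0\notin2\beta+\mathbb Z$. Thus $\psi=r^M\omega^{-n_0}$.

The function $u=U+\phi$ is a solution if
\[
\Lambda\phi=NL(\phi)-E(U),\qquad NL(\phi)=U^{-p}-(U+\phi)^{-p}-W\phi .
\]
Since $Tr^L\lesssim\omega\lesssim T$, we have $\|\omega E(U)/\psi\|_\infty\lesssim T^{n_0+1}$. On the ball $\|\phi/\psi\|_\infty\le C_2T^{n_0+1}$,
\[
|\phi|\lesssim Tr^{M-Ln_0}\lesssim TrU,\qquad|NL(\phi_1)-NL(\phi_2)|\lesssim\frac T\omega|\phi_1-\phi_2| .
\]
For $C_2$ large and $T$ small, Proposition \ref{prop:linear} and the contraction principle give a solution $u=U(1+O(Tr))$. It is classical by parabolic regularity. Its initial value is smooth. It is at most $1$, because $\phi(\cdot,T)$ is supported where $U\le1/2$. The limit $u^*$ exists by Lemma \ref{lem:holder}. This proves (i) and (ii).

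For (iii), fix $T$ and write $u=U+\zeta(\tau)\eta+\phi$, where $\zeta$ is smooth, $\zeta(T)=1$ and $\zeta=0$ for $\tau\le T/2$. Both $\psi$ and $U$ are bounded below for $\tau\ge T/2$. So the same contraction applies for small $\eta$, and its fixed point is Lipschitz in $\eta$.
\end{proof}

\section{Properties of Solutions near a Quenching Point}\label{sec:4}
\subsection{A spectral dichotomy}
The next lemma is a version of the dominant mode argument of \cite{FK,MZ2}. Space dimension $0$ is allowed in this subsection.

\begin{lemma}\label{lem:dich}
Let $k\in\mathbb Z$. Let $V$ be bounded and tend to $0$ locally uniformly as $s\to\infty$. Let $\phi$ be smooth, compactly supported on bounded time intervals, and satisfy
\[
\partial_s\phi=(\LL+\tfrac k2+V)\phi+f,\qquad\|\phi\|=O(e^{s/4}),\qquad\|f\|=O(e^{-\delta s})\ \text{ for all }\delta<\tfrac12 .
\]
Then one of the following holds.
\begin{itemize}
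\item[(A)] $\|\phi\|=O(e^{-\delta s})$ for all $\delta<\frac12$.
\item[(B)] $P_k\phi\ne0$ for large $s$, $\|\phi-P_k\phi\|=o(\|P_k\phi\|)$, and $(\log\|P_k\phi\|)'\to0$.
\end{itemize}
For fixed $V$, a linear space of such functions whose nonzero elements all satisfy (B) has dimension at most $\rank P_k$.
\end{lemma}

\begin{proof}
The Gaussian inequality $\||y|\phi\|\lesssim\|\phi\|+\|\nabla\phi\|$ gives
\begin{equation}\label{form}
\|V\phi\|\le o(1)(\|\phi\|+\|\nabla\phi\|).
\end{equation}
Fix $0<\delta<\frac12$. Put $X=\|P_{<k}\phi\|$, $Y=\|P_k\phi\|$, $Z=\|P_{>k}\phi\|+e^{-\delta s}$ and $\Sigma=X+Y+Z$. In the energy identities, let $V$ act on the finite-dimensional factor when there is one. Otherwise absorb the gradient in \eqref{form} by the dissipation. We get, with some $\epsilon(s)\to0$,
\[
X'\ge\tfrac12X-\epsilon\Sigma,\qquad|Y'|\le\epsilon\Sigma,\qquad Z'\le-\delta Z+\epsilon\Sigma .
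\]
Let $0<\theta\le1$, and let $s_\theta$ be large, depending only on $\theta$, $\delta$ and the function $\epsilon$. If $X>\theta(Y+Z)$ at some $s\ge s_\theta$, this inequality persists and forces $X\gtrsim e^{s/3}$, which is excluded. So $X\le\theta(Y+Z)$ for $s\ge s_\theta$.

Where $Y\ge Z$ and $s\ge s_1$, we have $(Z/Y)'\le-\delta Z/Y+8\epsilon$. Hence the inequality $Y>Z$ persists once it holds at some $s\ge s_1$, and it implies (B). If it never holds, then $Z'\le(-\delta+4\epsilon)Z$. As $\delta$ is arbitrary, (A) holds whenever (B) fails.

For the last claim we may assume the space is finite-dimensional. Then $\epsilon$ and $s_1$ can be chosen uniformly on its unit sphere. The open sets $\{Y(s)>Z(s)\}$ increase with $s\ge s_1$ and cover the sphere. So $\phi\mapsto P_k\phi(s)$ is injective for some $s$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\Lambda=\partial_t-\Delta-W$, where $\tau W$ is bounded on some $I_\delta$ and tends to $p\beta$ locally uniformly in $y$. Put
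\[
\K_k=\{\phi\in\I^{\gamma_k}:\ \ord\Lambda\phi\ge\gamma_k-1\}.
\]
Then $\dim(\K_k/\I^{\gamma_k+1})\le\rank P_k$. Every $\phi\in\K_k$ with $\ord\phi>\gamma_k$ lies in $\I^{\gamma_k+1}$.
\end{lemma}

\begin{proof}
Take a finite-dimensional subspace of $\K_k$ and a small $\delta_0>0$. A function bounded by $e^{Cs}$ and supported in $|y|\ge e^{\delta's}$, with $\delta'>0$, is negligible. So by \eqref{ssv}, the functions $\chi(e^{-\delta_0s}y)\tau^{-\gamma_k/2}\phi$ satisfy the assumptions of Lemma \ref{lem:dich}, with $f=\OO(e^{-\delta s})$ for all $\delta<\frac12$. In case (A), Lemmas \ref{lem:mehler} and \ref{lem:order} give $\phi\in\I^{\gamma_k+1}$. Case (B) is impossible if $\ord\phi>\gamma_k$. The dimension bound follows from the last claim of Lemma \ref{lem:dich}.
\end{proof}

\subsection{The first-order behavior}
Let $0$ be a type I quenching point of a bounded solution. Lemma \ref{lem:holder} and the positivity of $u$ give, near $(0,0)$,
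\begin{equation}\label{typeI}
|u(x,\tau)-u^*(x)|\lesssim\tau^\beta,\qquad\tau^\beta\lesssim u\lesssim r^{2\beta}.
\end{equation}
By interior estimates, $u\in\I^{2\beta}$ and all $y$-derivatives of $w$ are $\OO(1)$. Let $q=\chi(x/R_0)(w-\kappa)$, with $R_0$ small and fixed. Then
\begin{equation}\label{q}
\partial_sq=(\LL+1)q-\Gamma(q)+f,\qquad\Gamma(q)=(\kappa+q)^{-p}-\kappa^{-p}+p\beta q=\frac p{2\kappa}q^2+O(|q|^3).
\end{equation}
Here $f$ and $\nabla f$ are supported in $|x|\ge R_0$ and bounded by $e^{Cs}$, hence negligible. Since $\kappa+q\ge c>0$, the derivative $\Gamma'(q)$ is bounded and $|\Gamma(q)|\le C\min(|q|,q^2)$.

The Giga--Kohn energy \cite{GK}, $\int\big(\frac12|\nabla q|^2-\frac12q^2+\int_0^q\Gamma\big)\rho$, is bounded. Its derivative is at most $\frac12\|f\|^2-\frac12\|\partial_sq\|^2$. So every limit of $w(\cdot,s_n+\cdot)$ with $s_n\to\infty$ is a stationary solution
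\begin{equation}\label{stat}
\LL\bar w+\beta\bar w=\bar w^{-p},\qquad\bar w\ge c>0 .
\end{equation}
These limits and their derivatives have polynomial growth.

\begin{proposition}\label{prop:first}
At a point of ODE type there are $\ell$ and orthonormal coordinates $(x',z)$ such that $\hU(\xi,\sigma)=u(\xi,0,\sigma)$ is a core, each $\partial_z^\alpha u|_{z=0}$ is a symbol, and $u-\hU(x',\tau)\in\I^{2\beta+1}$. Moreover $\nabla_zu\in\I^{2\beta}$. If $\ell=0$, then $u-\kappa\tau^\beta\in\I^{2\beta+1}$.
\end{proposition}

\begin{proof}
Step 1 follows \cite{FL,V2}. Step 3 uses a change of center, as in \cite{MZ3,MZ4}.

\emph{Step 1: the quadratic modes.} Write $P_2q=\frac\kappa{4p}(y\cdot Ay-2\tr A)$, with $A(s)$ symmetric. We show that for some orthogonal projection $\Pi$,
\begin{equation}\label{quad}
sA=\Pi+O(s^{-1/2}),\qquad\|q-P_2q\|=O(s^{-2}),\qquad q=\OO(1/s).
\end{equation}
Apply Lemma \ref{lem:dich} with $k=2$ and $V=-\Gamma(q)/q$. In case (A), Lemma \ref{lem:mehler} gives \eqref{quad} with $\Pi=0$, and also $u-\kappa\tau^\beta\in\I^{2\beta+1}$.

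In case (B), Lemma \ref{lem:mehler} gives $q=\OO(|A|)$, so $\|\Gamma(q)\|\lesssim|A|^2$. Integrate the modes $k\le1$ from $+\infty$ and the modes $k\ge3$ forward. Since $(\log|A|)'\to0$, we get $\|q-P_2q\|\lesssim|A|^2$. Diagonalizing $A$ and using $P_2[(y_i^2-2)^2]=8(y_i^2-2)$, we find
\[
A'=-A^2+O(|A|^3),\qquad A\to0 .
\]
Thus $(\tr A)'\le-c|A|^2$, which gives $0<\tr A\lesssim1/s$ and $|A|\lesssim\int_s^\infty|A|^2\lesssim1/s$. Also $|A|'\ge-C|A|^2$ gives $|A|\gtrsim1/s$.

In the time $\vartheta=\log s$, the bounded matrix $Q=sA$ solves $\dot Q=Q-Q^2+O(e^{-\vartheta})$. Its ordered eigenvalues are Lipschitz and solve the same scalar equation almost everywhere. Each therefore tends to $0$ or $1$, with error $O(e^{-\vartheta/2})$. Hence $\dot Q=O(e^{-\vartheta/2})$, and \eqref{quad} holds with $\Pi\ne0$.

Let $\ell=\rank\Pi$, and choose coordinates in which $\Pi x=(x',0)$.

\emph{Step 2: the kernel directions.} Let $\Pi e=0$. Lemma \ref{lem:dich} applies to $\phi=\partial_eq$, with $k=1$ and $V=-\Gamma'(q)$. Write $P_1\phi=b(s)\cdot y$. In case (B), \eqref{quad} and $P_1[(y_i^2-2)y_j]=4\delta_{ij}y_j$ give $b'=-\Pi b/s+o(|b|/s)$. Then $|b|\gtrsim s^{-5/4}$. But $P_1\phi=\partial_eP_2q$, so $|b|\lesssim|Ae|\lesssim s^{-3/2}$. Hence (A) holds, and Lemmas \ref{lem:mehler} and \ref{lem:order} give $\nabla_zu\in\I^{2\beta}$.

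\emph{Step 3: the logarithmic profile.} We show that, as $r\to0$,
\begin{equation}\label{HV}
\beta u^{p+1}=\tau+\frac{p+1}{4p}\,\frac{|x'|^2}{|\log r^2|}+o\Big(\tau+\frac{r^2}{|\log r|}\Big).
\end{equation}
Take $(x_n,\tau_n)\to0$ with $x_n/r_n\to y_*$. Put $s_n=|\log r_n^2|$, $\mu_n=r_n^2/s_n$ and
\[
q_n(y,\vartheta)=q\big(y+e^{\vartheta/2}x_n/r_n,\ s_n+\vartheta\big),\qquad\vartheta\ge0 .
\]
This function solves \eqref{q} with a source that is $\OO(s_n^{-2})$, and $q_n(\cdot,0)=\OO(1/s_n)$. We have $\LL|y|^{2j}=-j|y|^{2j}+C_j|y|^{2j-2}$. Also $|\Gamma(q)|\le C(\lambda^2+2\lambda_1)$ whenever $|q|\le\lambda+\lambda_1$ with $\lambda,\lambda_1\ge0$. So for $j$, $C_1$, $C_2$ chosen large in this order,
\[
|q_n|\le\lambda(\vartheta)+\frac{C_1}{s_n}|y|^{2j},\qquad\text{where }\lambda'=\lambda+C\lambda^2+\frac{C_2}{s_n},\quad\lambda(0)=\frac{C_1}{s_n},
\]
by comparison. Note that $e^\vartheta/s_n=\mu_n/\tau$. While this quantity is below a small constant, we obtain $q_n=\OO(\mu_n/\tau)$, and by Duhamel's formula
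\begin{equation}\label{duh}
q_n(\vartheta)=e^{\vartheta}e^{\vartheta\LL}q_n(0)+\OO(\mu_n^2/\tau^2).
\end{equation}
This proves \eqref{HV} along the sequence if $\tau_n/\mu_n\to\infty$.

Suppose $\tau_n/\mu_n$ is bounded, and put $u_n(x,\tau)=\mu_n^{-\beta}u(x_n+\sqrt{\mu_n}x,\mu_n\tau)$. By \eqref{duh} and \eqref{typeI}, a subsequence converges locally uniformly on $\R^N\times[0,\infty)$. The limit $u_\infty\gtrsim\tau^\beta$ is a solution with polynomial growth in $x$. By \eqref{quad}, $s_ne^{\vartheta\LL}q_n(0)\to\frac\kappa{4p}|y_*'|^2$ locally uniformly as $n,\vartheta\to\infty$. Consider, in self-similar variables,
\[
\phi=\tau^{-\beta}\Big(u_\infty-\kappa\big(\tau+\tfrac{p+1}{4p}|y_*'|^2\big)^\beta\Big).
\]
By \eqref{duh}, $\phi=\OO(e^{2s})$ as $s\to-\infty$. As a difference of two solutions, it satisfies $\partial_s\phi=(\LL+1+V)\phi$, where $V$ is bounded and tends to $0$ locally uniformly as $s\to-\infty$. By \eqref{form}, $\|\phi\|'\le\frac32\|\phi\|$ near $-\infty$, and $\|\phi\|'\le C\|\phi\|$ always. So $\phi=0$, and \eqref{HV} follows.

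\emph{Step 4: the core.} By \eqref{HV}, $r^2/|\log r|\lesssim u^{p+1}\lesssim r^2$ for $|z|\le r/2$. Rescale a backward parabolic cylinder of radius $r/|\log r|$ at a point with $z=0$. The rescaled solution lies between $1$ and a power of $|\log r|$, so each of its derivatives is bounded by a power of $|\log r|$. Thus $\partial_z^\alpha u|_{z=0}\in S^{2\beta-|\alpha|}$. By Step 2 and Lemma \ref{lem:order}, $\hat E=\Delta_zu|_{z=0}\in S^{2\beta-1}$ and $u-\hU(x',\tau)\in\I^{2\beta+1}$. Finally $\hU\sim\Psi$ by \eqref{HV}.
\end{proof}

\subsection{Existence of cores and inversion of $\HH$}\label{sec:lemmas}
We obtain cores from solutions that decrease in time. The next proof combines an auxiliary function in the spirit of \cite{FM,GS} with the positive eigenfunction argument used for mean convex shrinkers \cite{CM}.

\begin{lemma}\label{lem:monotone}
If $u$ solves \eqref{mems} and $\partial_tu\le0$, then every quenching point in $\Omega$ is of ODE type.
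\end{lemma}

\begin{proof}
By the strong maximum principle, $-\partial_tu$ is a positive solution of the linearized equation near the quenching time. Let $\zeta$ be the caloric function generated by the first Dirichlet eigenfunction of a small ball around the point. The function $\zeta^{p+1}u^{-p}$ is convex in $(\zeta,u)$, so it is a subsolution of the linearized equation. Hence $-\partial_tu\gtrsim u^{-p}$ near the point, which is therefore of type I.

For a limit $\bar w$ as in \eqref{stat}, the same inequality gives $H=\beta\bar w-\frac12y\cdot\nabla\bar w>0$. The operator $\mathcal M=\LL+p\bar w^{-p-1}-p\beta$ is symmetric in $L^2_\rho$, and
\[
\mathcal MH=0,\qquad\mathcal M\bar w^{-p}=p(p+1)\bar w^{-p-2}|\nabla\bar w|^2 .
\]
Testing the second identity with $H$ gives $\nabla\bar w=0$. So $\bar w=\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
For $\ell=0$ take $\kappa\sigma^\beta$. For $\ell\ge1$, solve \eqref{mems} with $u_0\equiv1$ in a ball of $\R^\ell$ whose first Dirichlet eigenvalue is less than $1$. Testing with the first eigenfunction shows that $u$ quenches. By comparison, $u$ is radial, increasing in $|x|$ and decreasing in $t$. So the origin is a point of ODE type. By symmetry, the projection $\Pi$ in \eqref{quad} is $0$ or the identity.

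The function $\partial_1w$ is positive for $y_1>0$ and solves $\partial_s\phi=(\LL+\frac12+V)\phi$, with $V\to0$ locally uniformly. We have
\[
(\LL+\tfrac12)\big[y_1(K^2-|y|^2)\big]=y_1(|y|^2-2\ell-4).
\]
So for $K^2=8(2\ell+4)$ and large $s$, the function $e^{-s/4}y_1(K^2-|y|^2)$ is a subsolution in $B_K\cap\{y_1>0\}$. By Hopf's lemma and comparison, $\partial_1w$ dominates a positive multiple of it. This is incompatible with $\nabla u\in\I^{2\beta}$. Hence $\Pi$ is the identity, and $u$ is a core by Proposition \ref{prop:first}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:onto}]
Let $f\in S^{2\beta+n-2}$. If $\ell=0$, then $\HH\phi=f$ is a linear ODE with integrating factor $\sigma^{p\beta+o(1)}$. Integrate it from $0$ if $n>-2$, and from a fixed $\sigma_0>0$ otherwise. The equation then gives the bounds on derivatives.

If $\ell\ge1$, apply Proposition \ref{prop:linear} in a small ball of $\R^\ell$, with $W=\hat W$, $L=3$ and $\gamma=2\beta+n-\frac12$. This is possible because $|f|\lesssim\nu^{\gamma-2}\lesssim\psi/\omega$. The solution satisfies $\ord\phi\ge\gamma$ and $|\phi|\lesssim\nu^{-C}$. Interior estimates on backward cylinders of radius $\nu^{1+\epsilon}$ show that $\phi$ is a symbol. Since $\gamma>\gamma_{n+1}$, Lemma \ref{lem:kernel} with $k=n+1$ gives $\ord\phi\ge2\beta+n$. Lemma \ref{lem:order} concludes the proof.
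\end{proof}

\section{Control of the Solution to All Orders}\label{sec:5}
In the first two subsections, $0$ is a point of ODE type and $\hU$ is the core of Proposition \ref{prop:first}.

\subsection{Control in the inner region}
\begin{proposition}\label{prop:inner}
For each $m\ge1$ there are polynomials $F_m,g_m$ and an ansatz $U_m$ built on them such that $u-U_m\in\I^{2\beta+m}$. Here $F_1=0$ and $g_1=0$, and $F_{m+1}-F_m$ and $g_{m+1}-g_m$ are homogeneous of degrees $m+2$ and $m+1$.
\end{proposition}

\begin{proof}
Take $U_1=\hU$. Suppose $U_m$ is given. Since $E(u)=0$, we have $\ord E(U_m)\ge2\beta+m-2$. By Proposition \ref{prop:approx} we may assume $E(U_m)\in\I^{2\beta+m-1}$. Put
\[
\phi=u-U_m\in\I^{2\beta+m},\qquad\Lambda=\partial_t-\Delta-\hat W(x',\tau).
\]
Both $u$ and $U_m$ lie in $\hU(x',\tau)+\I^{2\beta+1}$, so $\Lambda\phi\in\I^{2\beta+m-1}$.

The operator $\Lambda$ commutes with $\partial_z$. For $|\alpha|=m+3$ we therefore have $\partial_z^\alpha\phi\in\K_{-1}$, and Lemma \ref{lem:kernel} gives
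\begin{equation}\label{gain}
\partial_z^\alpha\phi\in\I^{2\beta-2}\qquad(|\alpha|=m+3).
\end{equation}
Let $\phi_\alpha=\partial_z^\alpha\phi|_{z=0}/\alpha!$. By Taylor's formula, $\phi\equiv\sum_{|\alpha|\le m+2}z^\alpha\phi_\alpha(x',\tau)$ modulo $\I^{2\beta+m+1}$. Each $\phi_\alpha$ is a symbol. With $k=m+2-|\alpha|$, Lemma \ref{lem:order} and the equation give
\begin{equation}\label{phialpha}
\phi_\alpha\in S^{\gamma_k},\qquad\HH\phi_\alpha\equiv\tfrac1{\alpha!}\Delta_z\partial_z^\alpha\phi\big|_{z=0}\quad\text{modulo }\I^{\gamma_k-1}.
\end{equation}

For $k=0,1$, the right side lies in $\I^{\gamma_k-1}$ by \eqref{gain}. So $\phi_\alpha$ belongs to the space $\K_k$ of the $\ell$-dimensional operator $\HH$. Differentiating $\hat E$ shows that $\partial_\sigma\hU\in\K_0$ and $e\cdot\nabla\hU\in\K_1$. For $|e|=1$, the relation $\hU\sim\Psi$ gives
\[
\hU(0,\sigma)\sim\kappa\sigma^\beta,\qquad\hU\big(\sqrt{\sigma|\log\sigma|}\,e,\sigma\big)-\hU(0,\sigma)\gtrsim\sigma^\beta .
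\]
Hence $\partial_\sigma\hU\notin\I^{\gamma_0+1}$ and $e\cdot\nabla\hU\notin\I^{\gamma_1+1}$. Since $\rank P_0=1$ and $\rank P_1=\ell$, these functions span the quotients in Lemma \ref{lem:kernel}. So there are homogeneous polynomials $\dot F$ and $\dot g$, of degrees $m+2$ and $m+1$, such that
\begin{equation}\label{step}
\phi\equiv\dot F(z)\,\partial_\sigma\hU-\dot g(z)\cdot\nabla\hU+\sum_{|\alpha|\le m}z^\alpha\phi_\alpha\quad\text{modulo }\I^{2\beta+m+1}.
\end{equation}
All symbols here are evaluated at $(x',\tau)$.

Put $F_{m+1}=F_m+\dot F$ and $g_{m+1}=g_m+\dot g$. Write $U_m-\hU$ as a sum of generators of $\A_2^{2\beta}$. Add the terms $z^\alpha\phi_\alpha(\xi,\sigma)$ with $|\alpha|\le m$, which are also such generators. Then replace $(F_m,g_m)$ by $(F_{m+1},g_{m+1})$ everywhere. This defines an ansatz $U_{m+1}$.

We compute $U_{m+1}-U_m$ modulo $\I^{2\beta+m+1}$. The change in $\hU(\xi,\sigma)$ gives the first two terms of \eqref{step}, and the new generators give the sum. The old generators contribute nothing, for two reasons. First, they have order at least $2\beta+1$, and the change of $(\xi,\sigma)$ gains $m$ orders. Second, those with $\mu\ne0$ have $|\mu|+|\alpha|+j\ge2$, and replacing a factor $\nabla F_m$ by $\nabla\dot F$ improves our bound on their order by $m-1$. Thus $u-U_{m+1}\in\I^{2\beta+m+1}$.
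\end{proof}

By Borel's lemma there are smooth $F$ and $g$ with $F-F_m=O(|z|^{m+2})$ and $g-g_m=O(|z|^{m+1})$ for all $m$. For any such choice, define $\PP$ by \eqref{profile} wherever $\tau+F>0$.

\subsection{Control in the outer region}
\begin{lemma}\label{lem:outer}
Let $L\ge3$ and $0<\theta<1$. Let $(x_n,\tau_n)\to0$, with $\tau_n\ge r_n^L$ and $F\ge-(1-\theta)\tau_n$ on $B_{\theta r_n}(z_n)$. Then $u(x_n,\tau_n)\sim\PP(x_n,\tau_n)$.
\end{lemma}

\begin{proof}
Let $m\ge L$ be large. Let $U$ be obtained from $U_m$ by Proposition \ref{prop:approx} with $M=m$. For some $\delta>0$ we have $|u-U|\le\tau^{m/2}$ on $I_\delta$. Put $\tau_n'=\max(\tau_n,r_n^{2+\delta})$ and
\[
\mathcal Q_n=B_{\theta r_n/2}(x_n)\times[\tau_n,\tau_n'] .
\]
On $\mathcal Q_n$, for large $n$, we have $r\lesssim r_n$ and $\sigma=\tau+F_m\ge\theta\tau/2$. Also $r\gtrsim r_n$, and $|\nabla F_m|^2\lesssim r_n\sigma$ by \eqref{glaeser}. So \eqref{error} holds on $\mathcal Q_n$. By \eqref{robust}, $U\sim\PP$ at $(x_n,\tau_n)$. It remains to show that $u-U=o(\tau_n^\beta)$ there.

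If $\tau_n'=\tau_n$, the point lies in $I_\delta$ and we are done. Otherwise the face $\tau=\tau_n'$ of $\mathcal Q_n$ lies in $I_\delta$, and $|u-U|\le r_n^m$ on it. On $\mathcal Q_n$ we have $u^{p+1}\ge c\tau$ and $U^{p+1}\ge\theta\tau/4$, so
\[
|(\partial_t-\Delta)(u-U)|\le\frac{C_\theta}\tau|u-U|+Cr_n^{m-L}.
\]
The constant $C_\theta$ does not depend on $m$. Lemma \ref{lem:local} gives
\[
|u-U|(x_n,\tau_n)\lesssim r_n^{-LC_\theta}\big(r_n^{m-L}+\exp(-cr_n^{-\delta/2})\big).
\]
This is $o(\tau_n^\beta)$ if $m>L(C_\theta+2)$.
\end{proof}

\begin{lemma}\label{lem:sign}
The function $F$ can be chosen nonnegative, and then $F=O(|z|^4)$.
\end{lemma}

\begin{proof}
Suppose $-F(z)/|z|^L$ is unbounded above near $0$, for some $L\ge3$. Let $z_n$ maximize $-F(z)/(|z|^L+1/n)$ on a small closed ball. The maxima tend to $+\infty$. So $z_n\to0$, and $\lambda_n=-F(z_n)$ satisfies $|z_n|^L\le\lambda_n\lesssim|z_n|^3$.

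Fix $\eta>0$ and put $x_n=(g(z_n),z_n)$ and $\tau_n=(1+\eta)\lambda_n$. Then $r_n\sim|z_n|$ and $\tau_n\ge r_n^{L+1}$ for large $n$. By maximality, on $B_{\theta r_n}(z_n)$ we have
\[
-F\le(1+2\theta)^L\lambda_n\le(1-\theta)\tau_n ,
\]
provided $\theta$ is small in terms of $\eta$. Lemma \ref{lem:outer} gives $u(x_n,\tau_n)\sim\kappa(\eta\lambda_n)^\beta\le\kappa(\eta\tau_n)^\beta$. For small $\eta$ this contradicts the type I bound.

So the negative part $F_-$ is $O(|z|^L)$ for every $L$. Let $(\varphi_j)$ be a dyadic partition of unity near $0$. The function $\sum_j(\sup_{\operatorname{supp}\varphi_j}F_-)\varphi_j$ is smooth and flat at $0$. Adding it to $F$ makes $F\ge0$. The cubic term of $F$ must then vanish.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{(b) implies (c).} Take $F\ge0$ and $L\ge3$. By Lemma \ref{lem:outer}, $u\sim\PP$ in the region $\tau\ge r^L$. If $0\le\tau<r^L$, replace $\tau$ by $2r^L$; the new point lies in that region. This changes $u$ by $O(r^{\beta L})$, by \eqref{typeI}. It changes $\PP$ by $O(r^{\beta L})$, because $\partial_\sigma(\Psi^{p+1})$ is bounded. As $L$ is arbitrary, \eqref{class} follows.

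\emph{(c) implies (a).} This holds because $\PP(x,0)^{p+1}=O(|x|^2/|\log|x||)$.

\emph{(a) implies (b).} By (a) and \eqref{typeI}, every limit $\bar w$ is bounded. We show by induction on $N$ that a bounded solution of \eqref{stat} equals $\kappa$. The case $N=0$ is trivial.

Let $v=\tau^\beta\bar w(x/\sqrt\tau)$ and $e\ne0$. Then $e$ is a type I quenching point of $v$, and $v^*\equiv0$. In self-similar variables at $e$, the solution $v$ becomes $w_e=\bar w(y+e^{s/2}e)$. By interior estimates, $\partial_sw_e=\frac12e^{s/2}e\cdot\nabla w_e$ is locally bounded. So the limits of $w_e$ are bounded solutions of \eqref{stat} that are invariant in the direction $e$. By induction, $e$ is a point of ODE type. We move the origin there. Since $v^*\equiv0$, Proposition \ref{prop:first} gives $\ell=0$ and $\phi=v-\kappa\tau^\beta\in\I^{2\beta+1}$.

Suppose $\phi\in\I^{2\beta+m}$. Start the induction of Proposition \ref{prop:inner} at step $m$, with $F_m=0$ and $U_m=\hU=\kappa\sigma^\beta$. The proof of (c) applies to the resulting $F$, which must be flat because $v^*\equiv0$. So $\dot F=0$ in \eqref{step}, that is, $\phi_\alpha\in\I^{\gamma_k+1}$ for $k=0,1$. In dimension $\ell=0$ we have $P_k=0$ for $k\ge1$. Induction on $k$, using \eqref{phialpha} and Lemma \ref{lem:kernel}, gives $\phi_\alpha\in\I^{\gamma_k+1}$ for all $k\le m+2$. Hence $\phi\in\I^{2\beta+m+1}$. We conclude that $\ord\phi=\infty$.

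The bounded function $q=w_e-\kappa$ is therefore negligible, and it solves \eqref{q} on $\R^N$ with $f=0$. If $\bar w\not\equiv\kappa$, the quotient $\mathcal N=\|\nabla q\|^2/\|q\|^2$ is defined and satisfies
\[
\mathcal N'=\frac{-2\|(\LL+\mathcal N)q\|^2+2\langle(\LL+\mathcal N)q,\Gamma(q)\rangle_\rho}{\|q\|^2}\le\frac{\|\Gamma(q)\|^2}{2\|q\|^2},\qquad(\log\|q\|)'\ge-\mathcal N-C .
\]
Since $|\Gamma(q)|\lesssim|q|$, we first get $\|q\|\ge e^{-Cs^2}$ for large $s$. Next, $|q|\le e^{-s}$ for $|y|\le s^2$, so
\[
\|\Gamma(q)\|^2\lesssim e^{-2s}\|q\|^2+e^{-s^4/8}\lesssim e^{-2s}\|q\|^2 .
\]
Thus $\mathcal N$ is bounded and $\|q\|\ge e^{-Cs}$, a contradiction. So $\bar w\equiv\kappa$.

\emph{Finite type.} If $u^*\gtrsim|x|^L$, evaluate \eqref{class} at $x=(g(z),z)$ and $\tau=0$ to get $F\gtrsim|z|^{L/\beta}$. Conversely, for a datum of finite type, $\PP$ is bounded below by a power of $r$. Then \eqref{class} gives $u\sim\PP$.
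\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Theorems \ref{thm:exist} and \ref{thm:class}, $G$ occurs if and only if $G\sim\PP(\cdot,0)^3$ for a datum of finite type. By \eqref{robust} we may take $F$ and $g$ to be polynomials. The cases $\ell=2,1,0$ give (i), (ii), (iii). Each polynomial in (iii) has finite type by {\L}ojasiewicz's inequality.
\end{proof}

\appendix
\section{Parabolic Estimates}
The first estimate is a pointwise form of the regularizing effect used in \cite{HV}.

\begin{lemma}\label{lem:mehler}
Let $\lambda>0$, with $\log\lambda$ Lipschitz on $[s_0,\infty)$. Let $\phi$ be bounded on bounded time intervals and solve $\partial_s\phi=(\LL+V)\phi+f$, with $V$ bounded. If $f=\OO(\lambda)$ and $\|\phi\|=O(\lambda)$, then $\phi=\OO(\lambda)$.
\end{lemma}

\begin{proof}
Mehler's formula reads
\[
e^{\vartheta\LL}v(y)=\int v\big(e^{-\vartheta/2}y+\sqrt{1-e^{-\vartheta}}\,\eta\big)\rho(\eta)\,d\eta .
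\]
It gives $e^{\vartheta\LL}\jy^C\lesssim\jy^C$ uniformly in $\vartheta\ge0$. For $\vartheta=1+2\log\jy$, the Cauchy--Schwarz inequality gives $|e^{\vartheta\LL}v(y)|\lesssim\|v\|$. With this $\vartheta$, comparison yields
\[
|\phi(y,s)|\le e^{C\vartheta}\Big(e^{\vartheta\LL}|\phi(s-\vartheta)|+\int_0^\vartheta e^{\vartheta'\LL}|f(s-\vartheta')|\,d\vartheta'\Big)(y).
\]
Now use $\lambda(s-\vartheta')\le e^{C\vartheta}\lambda(s)$ and $e^{C\vartheta}\lesssim\jy^{2C}$. If $s-\vartheta<s_0$, start instead from $s_0$, where $\phi$ is bounded.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $|\partial_t\phi-\Delta\phi|\le W(\tau)|\phi|+A$ in $\mathcal Q=B_R(x_0)\times[\tau_0,\tau_1]$, with $W\ge0$ and a constant $A\ge0$. Then
\[
|\phi(x_0,\tau_0)|\le e^{\int_{\tau_0}^{\tau_1}W}\Big(\sup_{B_R(x_0)}|\phi(\cdot,\tau_1)|+A\tau_1+Ce^{-R/\sqrt{N\tau_1}}\sup_{\mathcal Q}|\phi|\Big).
\]
\end{lemma}

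\begin{proof}
Compare $|\phi|$ with the supersolution
\[
e^{\int_\tau^{\tau_1}W}\Big(\sup|\phi(\cdot,\tau_1)|+A(\tau_1-\tau)+e^{1-\tau/\tau_1}\,\frac{\sum_i\cosh\big((x-x_0)_i/\sqrt{\tau_1}\big)}{\cosh(R/\sqrt{N\tau_1})}\sup_{\mathcal Q}|\phi|\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holder}
Let $u$ be bounded, with $|\partial_tu-\Delta u|\lesssim\tau^{\beta-1}$ in $B_{2R}\times(0,2\tau_0)$. Then $u$ extends continuously to $B_R\times[0,\tau_0]$, and there
\[
|u(x,\tau)-u(x,0)|\lesssim\tau^\beta,\qquad|u(x,\tau)+u(-x,\tau)-2u(0,\tau)|\lesssim|x|^{2\beta}.
\]
\end{lemma}

\begin{proof}
Let $f=\partial_tu-\Delta u$, extended by zero. Then $u$ is the sum of a bounded caloric function and of $\int_0^\infty e^{\theta\Delta}f(\tau+\theta)\,d\theta$. The first term is smooth in the interior, up to $\tau=0$. In $L^1$, the heat kernel at time $\theta$ has second differences $O(\min(1,|x|^2/\theta))$ and time differences $O(\min(1,\tau/\theta))$. Since $0<\beta<1$, both bounds follow from $\int_0^\infty\min(1,\lambda/\theta)\,\theta^{\beta-1}d\theta\lesssim\lambda^\beta$.
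\end{proof}

\end{document}
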